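# On the convergence and the universal consistency of deep binarized neural networks learned by straight-through gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract**

Deep neural networks with sign activations are considered, in which all weights after the input layer take only two values. All layers are learned by straight-through gradient descent, which replaces the derivative of the sign by a surrogate function. For any depth, and with the width tending to infinity before an output scaling tends to zero, training is shown to follow an explicit kernel iteration. In this regime a surrogate and all its rescalings fit every data set if and only if the surrogate is a positive definite function. The resulting regression estimate is then universally consistent. The commonly used clipped surrogate fails at every depth: on a suitable parity function it misclassifies every training point, and its empirical risk grows geometrically.

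## 1 Introduction

Networks whose weights and activations are single bits need little memory and very cheap arithmetic (cf., e.g., Hubara et al. (2016), Rastegari et al. (2016)). Binary activations also occur in spiking networks (cf. Neftci, Mostafa and Zenke (2019)). Such a network is a piecewise constant function of its parameters, so its gradient is useless for learning. In practice one applies the straight-through rule (cf. Bengio, Léonard and Courville (2013)). One stores real latent weights, evaluates the network with their signs, and uses a surrogate $\psi$ for the derivative of the activation in the chain rule. The standard choice is the clipped surrogate $\psi=1_{[-1,1]}$.

For real weights and continuous activations, gradient descent is known to fit the data once the network is wide enough (cf. Jacot, Gabriel and Hongler (2018), Du et al. (2019), Allen-Zhu, Li and Song (2019)). These proofs do not carry over, since a straight-through step need not be a descent step. Whether wide deep binarized networks can be trained on arbitrary data, and with which surrogates, has remained open.

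Yin et al. (2019) and Jeong, Xin and Yin (2025) treat one hidden layer with Gaussian inputs and a teacher network. Ying (2026) treats one hidden layer with zero initialization, where the classifier is linear. Eilers, Memmesheimer and Goedeke (2024) introduced a tangent kernel for surrogate gradients. Their theorem on training needs a smooth activation and assumes that the kernel is positive definite. For the sign they computed the limit of these kernels and suggested, on the basis of simulations, that it describes training.

The strongest results known to us are due to Eamaz. Eamaz (2026a) proves a kernel description, with explicit error bounds, for quantized networks with two hidden layers and $\psi\equiv1$. He obtains convergence under a stability condition on the data, and gives an example in which the quantized input layer makes training fail. Eamaz (2026b) allows any depth, in a regime where the hidden layers hardly move and the output layer does the fitting. He obtains an exact fit for real weights. For quantized weights he obtains an excess risk of order $K^{-2}$ with $K+1$ levels in the output layer, which does not vanish for binary weights.

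In this article the depth is arbitrary, all hidden layers have the same width, and every layer contributes to the fit at leading order. We show that training follows the kernel of Eilers, Memmesheimer and Goedeke (2024), and we determine the surrogates for which it succeeds on all data.

We also consider nonparametric regression. Here $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d. in $\mathbb R^d\times\mathbb R$, and $m(x)=\mathbf E\{Y|X=x\}$. An estimate $m_n$ is universally consistent if
$$\mathbf E\int|m_n(x)-m(x)|^2\,\mathbf P_X(dx)\to0\qquad(n\to\infty)$$
whenever $\mathbf EY^2<\infty$. We show that binarized networks have this property. As in the corresponding result of Drews and Kohler (2022) for real-valued networks, we truncate the last iterate at a logarithmic height and limit its complexity through the number of steps.

The main difficulty is that sign layers amplify perturbations. Changing a fraction $p$ of the activations in one layer changes a fraction of order $\sqrt p$ in the next, so the network cannot be linearized. We instead approximate the flips of the weights by a matrix of low rank, and pass to the mean field equations of a smoothed network (cf. Yang and Hu (2021), Bordelon and Pehlevan (2022)). We then bound the coefficients of these equations independently of the smoothing, and show that the amplified part of the perturbation does not affect the output.

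We write $|x|$ for the Euclidean norm and $x\cdot x'$ for the inner product. For $u,v\in\mathbb R^r$ we put $\langle u,v\rangle=\frac1r\sum_ju_jv_j$ and $\|u\|=\langle u,u\rangle^{1/2}$. The $L_p$ norm of a random variable is $\|\cdot\|_p$. The operator and Frobenius norms are $\|\cdot\|_{op}$ and $\|\cdot\|_F$. Functions and products of vectors act coordinatewise, $\operatorname{sgn}0=1$, and $T_\beta$ is the projection onto $[-\beta,\beta]$.

Section 2 describes the estimate, Section 3 states the results, and Section 4 contains the proofs.

## 2 Definition of the estimate

We call $\psi:\mathbb R\to\mathbb R$ *admissible* if it is even, bounded and continuous at $0$, and if there is a finite set $J\ni0$ such that $\psi$ is Lipschitz continuous on each component of $\mathbb R\setminus J$. At each point of $J$ we require $\psi$ to equal one of its one-sided limits.

The network has $L\ge1$ hidden layers with $r$ neurons each. Its latent weights are $U^1\in\mathbb R^{r\times(d+1)}$, $U^2,\dots,U^L\in\mathbb R^{r\times r}$ and $u\in\mathbb R^r$. As is customary, the input layer is not binarized. Put $\bar x=(x,1)/|(x,1)|$ and $W^l=r^{-1/2}\operatorname{sgn}(U^l)$ for $l\ge2$. With a scaling parameter $\gamma>0$ we define
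$$z^1=U^1\bar x,\qquad h^l=\operatorname{sgn}(z^l),\qquad z^{l+1}=W^{l+1}h^l,\qquad f(x)=\frac1\gamma\langle\operatorname{sgn}(u),h^L\rangle .$$
The backward pass is
$$g^L=\operatorname{sgn}(u),\qquad\delta^l=\psi(z^l)\,g^l,\qquad g^{l-1}=(W^l)^T\delta^l .$$

Initially all latent weights are independent. Those in $U^1$ are standard normal and the others are uniform on $[-1,1]$. Given data $(x_1,y_1),\dots,(x_n,y_n)$ and $\lambda>0$, one step computes $e_i=\lambda(f(x_i)-y_i)/n$ and updates simultaneously
$$\begin{aligned}
U^1&\leftarrow U^1-\gamma\sum_ie_i\,\delta^1(x_i)\,\bar x_i^T,\\
U^l&\leftarrow U^l-\frac\gamma{\sqrt r}\sum_ie_i\,\delta^l(x_i)\,h^{l-1}(x_i)^T\qquad(2\le l\le L),\\
u&\leftarrow u-\gamma\sum_ie_i\,h^L(x_i).
\end{aligned}\tag{1}$$
This is the straight-through rule for half the empirical $L_2$ risk, with the same stepsize $\lambda\gamma^2r$ in all layers. Let $f_t$ be the network after $t$ steps, and put $F_t=\frac1n\sum_i|f_t(x_i)-y_i|^2$.

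With a standard normal variable $N$ we define, for $\rho\in[-1,1]$,
$$\kappa(\rho)=\sqrt{2/\pi}\;\mathbf E\,\psi\big(\sqrt{1-\rho^2}\,N\big),$$
$$\rho_1=\Theta_1=\rho,\qquad\rho_{l+1}=\frac2\pi\arcsin\rho_l,\qquad\Theta_{l+1}=\kappa(\rho_l)\,\Theta_l+\rho_{l+1}.\tag{2}$$
The function $\Theta=\Theta_{L+1}$ is odd and continuous on $[-1,1]$. The associated kernel iteration is $f_0^\infty=0$,
$$f_{t+1}^\infty(x)=f_t^\infty(x)-\frac\lambda n\sum_{i=1}^n\big(f_t^\infty(x_i)-y_i\big)\,\Theta(\bar x\cdot\bar x_i).\tag{3}$$

## 3 Main results

**Theorem 1.** *Let $\psi$ be admissible, $L,d,n,T\in\mathbb N$ and $\lambda,\beta,\epsilon>0$. Then*
$$\lim_{\gamma\to0}\ \limsup_{r\to\infty}\ \sup\ \mathbf P\Big\{\max_{t\le T}|f_t(x)-f_t^\infty(x)|>\epsilon\Big\}=0,$$
*where the supremum is over all $x,x_1,\dots,x_n\in\mathbb R^d$ and $y_1,\dots,y_n\in[-\beta,\beta]$.*

We say that an event holds *for wide networks* if $\lim_{\gamma\to0}\liminf_{r\to\infty}$ of its probability equals one. We call $\psi$ *reliable at depth $L$* if for every $d$, every finite data set with distinct inputs and every $\epsilon>0$ there are $\lambda$ and $T$ such that $F_T<\epsilon$ for wide networks. An even function $\psi$ is *positive definite* if $\psi(z)=\int\cos(sz)\,\nu(ds)$ for a finite measure $\nu\ge0$.

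**Theorem 2.** *For admissible $\psi$ the following are equivalent.*

*a) $\psi$ is positive definite.*

*b) $\alpha\,\psi(\cdot/w)$ is reliable at every depth, for all $\alpha,w>0$.*

*c) $\alpha\,\psi(\cdot/w)$ is reliable at depth one, for all $\alpha,w>0$.*

*If a) holds and the inputs are distinct, the matrix $(\Theta(\bar x_i\cdot\bar x_j)/n)_{i,j}$ has smallest eigenvalue $\mu>0$. For $\lambda\le1/\Theta(1)$, all $T$ and all $\epsilon>0$ we then have, for wide networks,*
$$F_T\le(1-\lambda\mu)^{2T}\,\frac1n\sum_iy_i^2+\epsilon .$$

**Theorem 3.** *Let $\psi=\alpha\,1_{[-w,w]}$ with $\alpha,w>0$, and let $L\ge1$. There is a $k$ such that the following holds for all sufficiently large $d$. Let the data consist of all points $x\in\{-1,1\}^d$, with labels $y=x^{(1)}\cdots x^{(k)}$. Then there is a $\mu>0$ such that for all $\lambda,\epsilon>0$ and $T\in\mathbb N$, for wide networks,*
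$$\max_{t\le T}\max_i\big|f_t(x_i)+\big((1+\lambda\mu)^t-1\big)\,y_i\big|\le\epsilon .$$
*In particular, $f_t(x_i)$ has the wrong sign for all $i$ and $1\le t\le T$, and $F_t$ is arbitrarily close to $(1+\lambda\mu)^{2t}$.*

**Theorem 4.** *Let $\psi$ be admissible and positive definite, $L\ge1$ and $0<\lambda\le1/\Theta(1)$. Assume $t_n\to\infty$ and $t_n^2/n\to0$. There are $\gamma_n>0$ and $r_n\in\mathbb N$, not depending on the distribution of $(X,Y)$, such that*
$$m_n=T_{\log n}\,f_{t_n},$$
*computed with $\gamma=\gamma_n$ and any width $r\ge r_n$, is universally consistent.*

**Remark 1.** Positive definite surrogates include $1$, $(1-|z|)_+$, $\tanh'(z)$, $e^{-z^2}$, $(1+z^2)^{-1}$ and $(1+|z|)^{-2}$. For $\psi=1_{[-1,1]}$ and $L=1$, evaluating the series in Lemma 8 shows that one can take $k=15$. The number $\mu$ in Theorem 3 is of order $d^{-k}$, so the divergence can be slow.

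**Remark 2.** Letting $\gamma\to0$ is the lazy scaling of Chizat, Oyallon and Bach (2019). We take this limit after $r\to\infty$ and obtain no explicit bound on the width. In particular, we do not cover the scaling $\gamma=r^{-1/2}$ used by Eilers, Memmesheimer and Goedeke (2024) and by Eamaz (2026a), nor a binarized input layer.

## 4 Proofs

### 4.1 Auxiliary results

Our first lemma describes the flips of the binary weights. It holds simultaneously for all updates $D$, so $D$ may depend on $U$. We use the following consequence of Latała (2005): an $r\times r$ matrix $M$ with i.i.d. centered entries satisfies
$$\mathbf E\|M\|_{op}\le C\sqrt r\,(\mathbf EM_{11}^4)^{1/4}\tag{4}$$
with an absolute constant $C$.

**Lemma 1.** *Let $U\in\mathbb R^{r\times r}$ have independent entries, uniform on $[-1,1]$, and let $0<\tau\le2^{-8}$. There is a random variable $\Xi\ge0$, whose mean is bounded by an absolute constant, such that*
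$$\|\operatorname{sgn}(U+D)-\operatorname{sgn}(U)-D\|_{op}\le\tau^{1/8}\big(p\,\Xi\sqrt r+4\|D\|_F\big)$$
*for all $p$ and all matrices $D$ with entries in $[-\tau,\tau]$ and at most $p$ different columns.*

**Proof.** Denote the matrix on the left by $E(D)$, and write $E_v$ for $E(D)$ when all entries of $D$ equal $v$. The entries of $E_v$ are i.i.d. and centered, with fourth moment at most $C|v|$. Put $\vartheta=\tau^{1/8}\le1/2$ and
$$\mathcal G=\{0\}\cup\{\pm\tau(1-\vartheta)^k:k\ge0\},\qquad S=\sum_{v\in\mathcal G}\|E_v\|_{op}.$$
By (4), $\mathbf ES\le C\sqrt r\,\tau^{1/4}/\vartheta=C\sqrt r\,\vartheta$.

Round the entries of $D$ down and up to $\mathcal G$. This gives matrices $D^-\le D\le D^+$ with at most $p$ different columns and $\|D^+-D^-\|_F\le2\vartheta\|D\|_F$. Group equal columns of $D^\pm$, and within each group sort the rows by their value $v$. Each resulting block of $E(D^\pm)$ is a submatrix of $E_v$, so $\|E(D^\pm)\|_{op}\le pS$.

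Entrywise we have
$$0\le\operatorname{sgn}(U+D)-\operatorname{sgn}(U+D^-)\le E(D^+)-E(D^-)+D^+-D^-.$$
The operator norm is monotone on nonnegative matrices. Hence $\|E(D)\|_{op}\le3pS+2\|D^+-D^-\|_F$, and we take $\Xi=3S/(\vartheta\sqrt r)$. $\Box$

The next result is the master theorem for tensor programs. It is Theorem 7.4 in Yang and Hu (2021) for Gaussian matrices. Theorem 3.7 in Golikov and Yang (2022) shows that the limits are the same for the matrices below.

**Lemma 2.** *Consider a computation of fixed length that starts from independent standard normal vectors in $\mathbb R^r$ and independent $r\times r$ matrices with i.i.d. symmetric entries $\pm r^{-1/2}$. Allow the following operations:*

- *multiplying a vector by one of the matrices or its transpose;*
- *applying coordinatewise a $C^\infty$ function of earlier vectors and scalars, all of whose derivatives are polynomially bounded;*
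- *averaging the coordinates of a vector, which gives a scalar.*

*Then every scalar converges in probability as $r\to\infty$. The limits are found by assigning a real random variable $[v]$ to each vector $v$. Initial vectors become independent standard normal variables, functions are applied with the scalars replaced by their limits, averages become expectations, and*
$$[Wv]=\chi_{W,v}+\sum_{v'}[v']\;\mathbf E\frac{\partial[v]}{\partial\chi_{W^T,v'}}.$$
*The sum is over the earlier products $W^Tv'$, and the derivative is that of the recursion defining $[v]$. For each $W$ the family $(\chi_{W,v})_v$ is centered Gaussian with covariances $\mathbf E[v][v']$. These families, with $W$ and $W^T$ counted as different, are independent of each other and of the initial variables.*

We now introduce the computation to which this lemma is applied. Fix the parameters of Theorem 1. We allow arbitrary unit vectors $\bar x_0,\dots,\bar x_n$, where $\bar x_0$ is the test point, so the data range over a compact set. Constants $C,c>0$ may change from line to line, but do not depend on $\gamma$, $r$ or the data. We always assume that $\gamma$ is smaller than a suitable such constant.

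Let $\mathcal A=\{0,\dots,T\}\times\{0,\dots,n\}$. An index $a=(t,i)$ refers to the input $\bar x_a=\bar x_i$ after $t$ steps. The relations $b<a$ and $b\le a$ compare only the times. Put
$$k_0=6L|\mathcal A|,\qquad K=4\cdot8^{k_0},\qquad\sigma=\gamma^K.$$
Let $\tilde s$ and $\tilde\psi$ be the convolutions of $\operatorname{sgn}$ and $\psi$ with an even $C^\infty$ probability density supported in $[-\sigma^2,\sigma^2]$. Let $N_a^l$ and $\hat N_a^l$ be new independent standard normal vectors. (Small Gaussian perturbations are also used in Berthier, Montanari and Nguyen (2020).) With the initial weights $U_0^1,W_0^l,u_0$, the *smoothed network* is
$$\begin{aligned}
\tilde z_a^1&=U_0^1\bar x_a+\sigma N_a^1-\gamma\sum_{b<a}\tilde e_b\,(\bar x_a\cdot\bar x_b)\,\tilde\delta_b^1,\\
\tilde z_a^l&=W_0^l\tilde h_a^{l-1}+\sigma N_a^l-\gamma\sum_{b<a}\tilde e_b\langle\tilde h_a^{l-1},\tilde h_b^{l-1}\rangle\,\tilde\delta_b^l&&(l\ge2),\\
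\tilde g_a^l&=(W_0^{l+1})^T\tilde\delta_a^{l+1}+\sigma\hat N_a^l-\gamma\sum_{b<a}\tilde e_b\langle\tilde\delta_a^{l+1},\tilde\delta_b^{l+1}\rangle\,\tilde h_b^l&&(l<L),\\
\tilde g_a^L&=\tilde s\Big(u_0-\gamma\sum_{b<a}\tilde e_b\tilde h_b^L\Big).
\end{aligned}$$
Here $\tilde h_a^l=\tilde s(\tilde z_a^l)$, $\tilde\delta_a^l=\tilde\psi(\tilde z_a^l)\tilde g_a^l$ and $\tilde f_a=\langle\tilde g_a^L,\tilde h_a^L\rangle/\gamma$. We put $\tilde e_{(t,i)}=\lambda(\tilde f_{(t,i)}-y_i)/n$ for $i\ge1$, and $\tilde e_{(t,0)}=0$.

We can write $u_0$ as a smooth function of a standard normal vector, so Lemma 2 applies for each fixed $\gamma$. It assigns to $\tilde z,\tilde h,\tilde g,\tilde\delta$ in layer $l$ variables of the following form, where we omit the index $l$:
$$\begin{gathered}
Z_a=\xi_a+\gamma\sum_{b<a}A_{ab}\Delta_b,\qquad H_a=\tilde s(Z_a),\qquad\Delta_a=\tilde\psi(Z_a)G_a,\\
G_a=\zeta_a+\sum_{b\le a}B_{ab}H_b\quad(l<L),\qquad G_a=\tilde s\Big(\omega-\gamma\sum_{b<a}\eta_bH_b\Big)\quad(l=L).
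\end{gathered}\tag{5}$$
For $l<L$ the vector $\zeta$ is centered Gaussian, and we put $\omega=\zeta$. For $l=L$ the variable $\omega$ is uniform on $[-1,1]$, and we put $\zeta_a=\operatorname{sgn}\omega$. In both cases $\xi$ is centered Gaussian and independent of $\omega$.

The covariances and coefficients are
$$\begin{aligned}
\mathbf E\xi_a^l\xi_b^l&=q_{ab}^l+\sigma^21_{\{a=b\}},\qquad q_{ab}^1=\bar x_a\cdot\bar x_b,\qquad q_{ab}^{l+1}=\mathbf EH_a^lH_b^l,\\
\mathbf E\zeta_a^l\zeta_b^l&=\mathbf E\Delta_a^{l+1}\Delta_b^{l+1}+\sigma^21_{\{a=b\}}\qquad(l<L),\\
A_{ab}^l&=R_{ab}^l-\eta_bq_{ab}^l,\qquad R_{ab}^1=0,\qquad R_{ab}^{l+1}=\frac1\gamma\,\mathbf E\frac{\partial H_a^l}{\partial\zeta_b^l},\\
B_{ab}^l&=\mathbf E\frac{\partial\Delta_a^{l+1}}{\partial\xi_b^{l+1}}-\gamma\,\eta_b1_{\{b<a\}}\,\mathbf E\Delta_a^{l+1}\Delta_b^{l+1}.
\end{aligned}\tag{6}$$
The limit of $\tilde f_a$ is $\varphi_a=\gamma^{-1}\mathbf EG_a^LH_a^L$. The limit of $\tilde e_a$ is $\eta_a$, so $\eta_{(t,i)}=\lambda(\varphi_{(t,i)}-y_i)/n$ for $i\ge1$ and $\eta_{(t,0)}=0$.

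Put $V=1+\max_a|\zeta_a|$. For a given $a$ we use the decomposition
$$\xi=\xi_a\,\varrho+\xi^\perp,\qquad\varrho_b=\mathbf E\xi_a\xi_b/\mathbf E\xi_a^2,\tag{7}$$
in which $\xi^\perp$ is independent of $\xi_a$.

**Lemma 3.** *Consider a system (5) in which all $|A_{ab}|$, $|B_{ab}|$, $|\eta_b|$ and $\mathbf E\zeta_a^2$ are at most $M$, and $\mathbf E\xi_a^2\in[1/2,2]$. Constants may here depend on $M$. Then*
$$|G_a|+|\Delta_a|\le CV,\qquad|Z_a-\xi_a|\le C\gamma V,\tag{8}$$
*and for $s\ge\sigma^2$, on the event $V\le2\gamma^{-1/2}$,*
$$\mathbf P\big\{\min_a\operatorname{dist}(Z_a,J)\le s\ \big|\ \omega\big\}\le Cs.\tag{9}$$
*Assume in addition that $\xi=\xi^\circ+\sigma N$ and, if $l<L$, that $\zeta=\zeta^\circ+\sigma\hat N$. Here the four Gaussian vectors are independent, $N$ and $\hat N$ are standard normal, and $\xi^\circ$ has variances at least $1/2$. Then*
$$\Big|\mathbf E\frac{\partial\Delta_a}{\partial\xi_b}\Big|\le C,\qquad\Big|\mathbf E\frac{\partial H_a}{\partial\zeta_b}\Big|\le C\gamma\quad(l<L).\tag{10}$$

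**Proof.** The bounds (8) are immediate from (5).

In the *first step* we remove the jumps. A *pattern* $I$ assigns to each $b\in\mathcal A$ one of the $|J|+1$ closed intervals that form $\{z:\operatorname{dist}(z,J)\ge\sigma^2\}$. Define $Z^I$ by (5) with two changes. Replace $H_b$ by the sign of the interval $I_b$, and evaluate $\tilde\psi$ at the projection of $Z_b^I$ onto $I_b$. If $Z_b\in I_b$ for all $b<a$, then $Z_a=Z_a^I$.

In the modified system $G_b$ does not depend on $\xi$, and the functions replacing $\tilde\psi$ are bounded and Lipschitz continuous uniformly in $\sigma$. Induction over time gives, on $V\le2\gamma^{-1/2}$:

(i) $Z_a^I-\xi_a$ is Lipschitz continuous in $\xi$ with constant $C\gamma^{1/2}$;

(ii) for $l<L$, $Z_a^I$ is Lipschitz continuous in $\zeta$ with constant $C\gamma$.

In the *second step* we prove (9). In (7) we have $|\varrho_b|\le2$. So by (i), for fixed $(\xi^\perp,\omega)$, the variable $Z_a^I$ increases in $\xi_a$ with slope at least $1/2$. Hence $\mathbf P\{\operatorname{dist}(Z_a^I,J)\le s\,|\,\omega\}\le Cs$. If the event in (9) occurs, choose an index $a$ of earliest time that causes it. Then $Z_a=Z_a^I$ for some pattern $I$. A union bound over $a$ and $I$ gives (9).

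In the *third step* we prove (10). Suppose that a change of $(\xi,\omega)$ moves every $Z_a^I$ by at most $s$, and that before the change $\operatorname{dist}(Z_a,J)>s+\sigma^2$ for all $a$. By induction over time, every $Z_a$ then moves by at most $s$ and stays in its interval. In particular no $H_a$ changes.

Let $H_a'$ be the value of $H_a$ when the summand $\sigma\hat N_b$ is removed from $\zeta_b$. It is independent of $\hat N_b$, so Gaussian integration by parts gives
$$\mathbf E\frac{\partial H_a}{\partial\zeta_b}=\frac1\sigma\,\mathbf E\{\hat N_b(H_a-H_a')\}.$$
Condition on $(\zeta,\hat N_b)$. If $V$ and $|\hat N_b|$ are at most $\gamma^{-1/2}$, then (ii) and (9) show that $H_a\ne H_a'$ has probability at most $C(\gamma\sigma|\hat N_b|+\sigma^2)$. The remaining event contributes at most $C\sigma^{-1}e^{-c/\gamma}$. Since $\sigma=\gamma^K$, the second bound in (10) follows.

In the same way, let $\Delta_a'$ be computed without the summand $\sigma N_b$ in $\xi_b$. Then $\mathbf E\,\partial\Delta_a/\partial\xi_b=\sigma^{-1}\mathbf E\{N_b(\Delta_a-\Delta_a')\}$. Condition on $(\omega,N_b)$ with $V\le\gamma^{-1/2}$, and apply (9) to the system without this summand. By (i), outside an event of probability $C(\sigma|N_b|+\sigma^2)$ all intervals agree, and then $|\Delta_a-\Delta_a'|\le CV\sigma|N_b|$. In any case $|\Delta_a-\Delta_a'|\le CV$. This gives the first bound in (10). $\Box$

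**Lemma 4.** *In the system (5), (6), all $|A_{ab}^l|$, $|B_{ab}^l|$, $|R_{ab}^l|$, $|\varphi_a|$, $|\eta_a|$ and $\mathbf E(\zeta_a^l)^2$ are bounded by a constant, and $q_{aa}^l\in[1/2,1]$.*

**Proof.** We use induction in the order of computation. At each time this order is the forward pass, then $\varphi$ and $\eta$, then the backward pass. Each new quantity depends only on earlier ones. So we can fill in the coefficients and variables that are not yet defined in any way permitted by Lemma 3.

The bounds on $R$, $A$, $B$ and $\mathbf E\zeta_a^2$ follow from (6), (8) and (10). By (8), $H_a=\operatorname{sgn}\xi_a$ unless $|\xi_a|\le C\gamma V$. This has probability at most $C\gamma$, so $q_{aa}^{l+1}\ge1/2$. In the last layer $G_a=\operatorname{sgn}\omega$ unless $|\omega|\le C\gamma$. Since $\mathbf E\{\operatorname{sgn}\omega\operatorname{sgn}\xi_a\}=0$, we get $|\mathbf EG_aH_a|\le C\gamma$, which bounds $\varphi_a$ and $\eta_a$. The induction has finitely many steps, so the constants do not depend on $\gamma$. $\Box$

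**Lemma 5.** *As $\gamma\to0$ we have $\varphi_{(t,i)}-f_t^\infty(x_i)\to0$, uniformly in the data.*

**Proof.** Take any sequence $\gamma\to0$ and any sequence of data. By Lemma 4 we may pass to a subsequence along which the data, the coefficients and the covariances converge. We mark limits by a star, and write $\rho_{ab}^l$ and $\Theta_{ab}^l$ for the functions (2) evaluated at $\bar x_a^*\cdot\bar x_b^*$. Since $\Theta$ is continuous, it suffices to show
$$\varphi_a^*=-\sum_{b<a}\eta_b^*\,\Theta_{ab}^{L+1},\tag{11}$$
because this is the recursion (3) for the limiting data.

In the *first step* we identify the forward covariances. By (8),
$$\mathbf P\{H_a\ne\operatorname{sgn}\xi_a\,|\,\omega\}+\mathbf E\big\{|\tilde\psi(Z_a)-\psi(\xi_a)|\ \big|\ \omega\big\}\le C\gamma V.\tag{12}$$
The signs of two centered jointly normal variables with correlation $\rho$ have covariance $\frac2\pi\arcsin\rho$. Induction on $l$ therefore gives $q_{ab}^l\to\rho_{ab}^l$ for $l\le L+1$.

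In the *second step* we show
$$\|\Delta_a^l-\psi(\xi_a^l)\zeta_a^l\|_{3/2}\le C\gamma^{2/3}\quad(l\le L),\qquad\|G_a^l-\zeta_a^l\|_2\le C\gamma^{2/3}\quad(l<L).\tag{13}$$
By (12), the first bound holds in every layer in which $\|G_a-\zeta_a\|_{3/2}\le C\gamma^{2/3}$. This is the case for $l=L$, where $G_a=\zeta_a$ unless $|\omega|\le C\gamma$.

Assume the first bound in layer $l+1$. In that layer put $\alpha_b=\mathbf E\,\partial\Delta_a/\partial\xi_b$ and $Q=\sum_b\alpha_b\xi_b$. Gaussian integration by parts gives $\mathbf EQ\Delta_a=\mathbf EQ^2$. Moreover $\mathbf EQ\psi(\xi_a)\zeta_a=0$, because $\zeta_a$ is centered and independent of $\xi$. By Hölder's inequality,
$$\|Q\|_2^2\le\|Q\|_3\,\|\Delta_a-\psi(\xi_a)\zeta_a\|_{3/2}\le C\|Q\|_2\,\gamma^{2/3}.$$
By (6), $\|\sum_b\alpha_bH_b^l\|_2\le\|Q\|_2$ and $B_{ab}^l=\alpha_b+O(\gamma)$. This proves the second bound in layer $l$, and (13) follows by downward induction.

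All higher moments are bounded by (8). So (6) and (13) imply, for $l<L$,
$$\mathbf E\,\zeta_a^{l*}\zeta_b^{l*}=\mathbf E\,\Delta_a^{(l+1)*}\Delta_b^{(l+1)*},\qquad\text{where }\Delta_a^{l*}=\psi(\xi_a^{l*})\,\zeta_a^{l*}.\tag{14}$$

In the *third step* we show that in each layer, for all $a,a'$,
$$\frac1\gamma\,\mathbf E\,\zeta_{a'}H_a\ \to\ \sum_{b<a}A_{ab}^*\,\kappa(\rho_{ab}^l)\,\mathbf E\zeta_b^*\zeta_{a'}^*.\tag{15}$$
Use (7) and put
$$Y_1=\sum_{b<a}A_{ab}\Delta_b,\qquad Y_0=\sum_{b<a}A_{ab}\,\psi(\xi_b^\perp)\,\zeta_b .$$
Then $H_a=\tilde s(\xi_a+\gamma Y_1)$, and $Y_0$ is independent of $\xi_a$. We compare $H_a$ with $\operatorname{sgn}(\xi_a+\gamma Y_0)$. For a suitable $C$ they agree outside the event $E_1=\{|\xi_a|\le C\gamma V\}$.

Fix $\vartheta>0$ and let $E_2=\{\max_b|G_b-\zeta_b|>\vartheta\}$. For $l<L$, (13) gives $\mathbf P(E_2)\le C\vartheta^{-2}\gamma^{4/3}$. For $l=L$ we have $E_2\subseteq\{|\omega|\le C\gamma\}$, so $\mathbf P(E_1\cap E_2)\le C\gamma^2$. In both cases Hölder's inequality gives $\mathbf E|\zeta_{a'}|1_{E_1\cap E_2}=o(\gamma)$.

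On $E_1$ we have $|Z_b-\xi_b^\perp|\le C\gamma V$. Hence on $E_1\setminus E_2$,
$$|Y_1-Y_0|\le\Lambda:=C\vartheta+CV\sum_b\ \sup_{|z-\xi_b^\perp|\le C\gamma V}|\psi(z)-\psi(\xi_b^\perp)|.$$
The variable $\xi_b^\perp$ is centered normal, and its variance tends to $1-(\rho_{ab}^l)^2$. Since $\psi$ is continuous at $0$ and off $J$, the suprema tend to zero in probability. They are also bounded.

On $E_1\setminus E_2$, the two variables being compared can differ only if $|\xi_a+\gamma Y_0|\le\gamma\Lambda+\sigma^2$. Both $Y_0$ and $\Lambda$ are functions of $(\xi^\perp,\omega)$. Integrating over $\xi_a$ first, we obtain
$$\frac1\gamma\,\mathbf E|\zeta_{a'}|\,\big|H_a-\operatorname{sgn}(\xi_a+\gamma Y_0)\big|\le C\vartheta+o(1).$$
Finally,
$$\mathbf E\{\operatorname{sgn}(\xi_a+\gamma Y_0)\,|\,\xi^\perp,\omega\}=\sqrt{\frac2{\pi\,\mathbf E\xi_a^2}}\;\gamma Y_0+O(\gamma^2V^2).$$
We have $\mathbf E\xi_a^2\to1$ and $\sqrt{2/\pi}\,\mathbf E\psi(\xi_b^\perp)\to\kappa(\rho_{ab}^l)$. As $\vartheta$ was arbitrary, (15) follows.

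In the *fourth step* we show that in each layer, for all $a,a'$,
$$\frac1\gamma\,\mathbf E\,\zeta_{a'}H_a\ \to\ -\sum_{b<a}\eta_b^*\,\Theta_{ab}^l\,\kappa(\rho_{ab}^l)\,\mathbf E\zeta_b^*\zeta_{a'}^*.\tag{16}$$
Fix $a$ and put $\alpha_b^l=A_{ab}^{l*}+\eta_b^*\Theta_{ab}^l$ for $b<a$. We prove (16) by induction on $l$, together with
$$\sum_{b<a}\alpha_b^l\,\Delta_b^{l*}=0\quad\text{a.s.}\tag{17}$$
For $l=1$ all $\alpha_b^1$ vanish.

Assume (17) in layer $l$. Multiply it by $\zeta_{a'}^*$ and integrate over $\zeta^*$. This gives $\sum_b\alpha_b^l\psi(\xi_b^*)\mathbf E\zeta_b^*\zeta_{a'}^*=0$ a.s. Decompose $\xi^*$ as in (7). By Fubini's theorem, for almost every $\xi^{*\perp}$ the identity holds for Lebesgue-almost every value of $\xi_a^*$. Each $\xi_b^{*\perp}$ either vanishes or has a density, so $\psi$ is a.s. continuous there. Letting $\xi_a^*\to0$ and taking expectations yields
$$\sum_b\alpha_b^l\,\kappa(\rho_{ab}^l)\,\mathbf E\zeta_b^*\zeta_{a'}^*=0.$$
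With (15) this proves (16) in layer $l$.

If $l<L$, Gaussian integration by parts shows that the left side of (16) equals $\sum_{b<a}R_{ab}^{l+1}\mathbf E\zeta_b\zeta_{a'}$. By (2) and (6),
$$\alpha_b^{l+1}=R_{ab}^{(l+1)*}+\eta_b^*\,\Theta_{ab}^l\,\kappa(\rho_{ab}^l).$$
So (16) says that $\sum_b\alpha_b^{l+1}\mathbf E\zeta_b^{l*}\zeta_{a'}^{l*}=0$ for all $a'$. By (14) this implies (17) in layer $l+1$.

In the *fifth step* we prove (11). In layer $L$,
$$\varphi_a=\frac1\gamma\,\mathbf E\zeta_aH_a+\frac1\gamma\,\mathbf E(G_a-\operatorname{sgn}\omega)H_a.$$
By (16) the first term tends to $-\sum_{b<a}\eta_b^*\Theta_{ab}^L\kappa(\rho_{ab}^L)$. In the second term only $|\omega|\le C\gamma$ contributes. By (12) we may therefore replace every $H_b$ in it by $\operatorname{sgn}\xi_b$, at a cost of $O(\gamma)$. Since $\mathbf E\tilde s(\omega+v)=v$ for $|v|\le1/2$, this term tends to $-\sum_{b<a}\eta_b^*\rho_{ab}^{L+1}$. Now (2) gives (11). $\Box$

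The remaining lemmas concern the kernel. The function
$$\Gamma(s)=\mathbf E\psi(\sqrt sN)=(2\pi s)^{-1/2}\int\psi(z)e^{-z^2/(2s)}dz$$
extends analytically to $\operatorname{Re}s>0$, and $\kappa(\rho)=\sqrt{2/\pi}\,\Gamma(1-\rho^2)$. The function $\frac2\pi\arcsin$ has positive odd Taylor coefficients with sum one, so it maps the open unit disc into itself. Hence $\Theta$ is analytic in this disc, and we write $\Theta(\rho)=\sum_k\theta_k\rho^k$. The role of the signs of the $\theta_k$ goes back to Schoenberg (1942).

**Lemma 6.** *Let $\psi$ be positive definite. Then $(x,x')\mapsto\Theta(\bar x\cdot\bar x')$ is a positive semidefinite kernel, and*
$$\iint\Theta(\bar x\cdot\bar x')\,\nu'(dx)\,\nu'(dx')>0$$
*for every finite signed measure $\nu'\ne0$ on $\mathbb R^d$.*

**Proof.** The function $\kappa(\rho)=\sqrt{2/\pi}\int e^{-s^2/2}e^{s^2\rho^2/2}\,\nu(ds)$ has nonnegative Taylor coefficients. By (2), all $\theta_k$ are nonnegative, and because of the summand $\rho_{L+1}$ they are positive for odd $k$. Also $\sum_k\theta_k=\Theta(1)<\infty$.

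The double integral equals $\sum_k\theta_k|\int\bar x^{\otimes k}\nu'(dx)|^2$. If it vanishes, then all odd moments of the image $\bar\nu$ of $\nu'$ under $x\mapsto\bar x$ vanish. So $\bar\nu$ and its reflection at the origin have the same moments and coincide. They are concentrated on disjoint open half spheres, hence $\bar\nu=0$ and $\nu'=0$. $\Box$

Eigenvalue calculations like the following one appear in Yang and Salman (2019).

**Lemma 7.** *Suppose that $\theta_k<0$. For all large $d$ and the data of Theorem 3 there is a $\mu>0$ with $f_t^\infty(x_i)=-((1+\lambda\mu)^t-1)\,y_i$ for all $\lambda$, $t$ and $i$.*

**Proof.** Let $\epsilon_1,\dots,\epsilon_d$ be independent symmetric signs and $h=1/(d+1)$. Then $\frac1n\sum_j\Theta(\bar x_i\cdot\bar x_j)y_j=-\mu y_i$, where
$$-\mu=\mathbf E\,\Theta\Big(h+h\sum_j\epsilon_j\Big)\,\epsilon_1\cdots\epsilon_k .$$
Put $S=h+h\sum_{j>k}\epsilon_j$. Given $S$, the expectation is a $k$-fold central difference of $\Theta$. If $|S|\le1/2$ and $d$ is large, it equals $h^k$ times an average of $\Theta^{(k)}$ over $[S-kh,S+kh]$. The probability of $|S|>1/2$ is exponentially small in $d$, and $S\to0$ in probability. Hence $-\mu/h^k\to k!\,\theta_k<0$. The assertion now follows from (3). $\Box$

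**Lemma 8.** *If $\psi=\alpha1_{[-w,w]}$, then for every $L$ infinitely many $\theta_k$ are negative.*

**Proof.** In the *first step* we expand $\kappa$. With $\kappa_1=\alpha\sqrt{2/\pi}$ we have
$$\kappa(\rho)=\kappa_1\operatorname{erf}\big(w/\sqrt{2(1-\rho^2)}\big).$$
Its derivative with respect to $v=\rho^2$ is a positive multiple of
$$(1-v)^{-3/2}\exp\Big(-\frac{w^2}2\cdot\frac v{1-v}\Big)=\sum_{j\ge0}L_j^{(1/2)}(w^2/2)\,v^j,$$
where the $L_j^{(1/2)}$ are Laguerre polynomials. Fejér's formula (Szegő (1975), Theorem 8.22.1) states that for fixed $x>0$
$$L_j^{(1/2)}(x)=(\pi x)^{-1/2}e^{x/2}\sin(2\sqrt{jx})+O(j^{-1/2}).$$
So the coefficient of $\rho^{2j+3}$ in $\rho\kappa(\rho)$ is $c\,j^{-1}\sin(w\sqrt{2j})+O(j^{-3/2})$ with $c>0$. The negative parts of these coefficients have an infinite sum.

In the *second step* we show that the Taylor coefficients of
$$\Psi(\rho)=\Theta(\rho)-\kappa_1^{L-1}\rho\,\kappa(\rho)$$
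are absolutely summable. Together with the first step this proves the lemma. With $P_l=\prod_{j=l}^L\kappa(\rho_j)$ we have
$$\Psi=\rho\,\kappa(\rho)\,(P_2-\kappa_1^{L-1})+\sum_{l=2}^{L+1}\rho_lP_l.$$
At points $\rho\ne\pm1$ of the unit circle, $\kappa$ and $\arcsin$ are analytic and $|\rho_2|<1$. So $\Psi$ is analytic near such points.

Now let $\rho\to1$ within the disc. Since $\arccos\rho\sim\sqrt{2(1-\rho)}$, induction gives, for $l\ge2$ and some $c_l>0$,
$$1-\rho_l^2\sim c_l(1-\rho)^{2^{1-l}},\qquad|\rho_l'|\le C|1-\rho|^{2^{1-l}-1}.$$
The argument of $1-\rho_l^2$ is thus at most $\pi/4+o(1)$ in absolute value. Consequently $\kappa(\rho_l)-\kappa_1$ and its derivative tend to zero faster than any power of $|1-\rho|$.

On the other hand, $\operatorname{Re}(1-\rho^2)>0$ implies that $|\kappa(\rho)|$ and $|\kappa'(\rho)|$ are at most $C|1-\rho^2|^{-3/2}$. As $\Psi$ is odd, we conclude that $|\Psi'(\rho)|\le C|1-\rho^2|^{2^{-L}-1}$ in the whole disc. Hence $\Psi'$ belongs to the Hardy space $H^1$. Hardy's inequality states that $\sum_k|b_k|/(k+1)<\infty$ for $\sum_kb_k\rho^k\in H^1$ (cf. Duren (1970), Chapter 3). This gives the claim. $\Box$

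### 4.2 Proof of Theorem 1

In the *first step of the proof* we reduce the assertion to a comparison of two networks. Fix a small $\gamma$. Choose widths $r\to\infty$, and data for each width, along which the upper limit in Theorem 1 is approached. By compactness we may assume that these data converge. We run the true network on the data belonging to $r$, and the smoothed network on the limiting data, with the same initial weights.

We call an event *likely* if the upper limit of the probability of its complement is at most $C\gamma$. We will show that
$$\max_{(t,i)\in\mathcal A}|f_t(x_i)-\tilde f_{(t,i)}|\le\gamma\quad\text{is likely.}\tag{18}$$
By Lemma 2, $\tilde f_a\to\varphi_a$ in probability. Moreover $f_t^\infty$ is continuous in the data. So (18) and Lemma 5 imply the theorem.

In the *second step of the proof* we set up an induction. List the quantities $z_a^l,h_a^l,g_a^l,\delta_a^l,f_a,e_a$ of the true network in their order of computation, with $e_{(t,0)}=0$. There are at most $k_0$ of them. Put
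$$p_0=K,\qquad p_{k+1}=p_k/8-2,\qquad\tau_k=\gamma^{p_k}.$$
Then $p_k\ge K8^{-k}-16/7>1$ for $k\le k_0$, and so $\sigma\le\tau_k\le\gamma$. We claim that it is likely that each of the first $k$ quantities differs from its smoothed version by at most $\tau_k$. Differences of vectors are measured by $\|\cdot\|$. The claim implies (18).

Assume the claim for $k$, and write $\tau=\tau_k$. It suffices to bound the next error by $C\tau^{1/8}/\gamma$, since this is at most $\tau_{k+1}$. By Lemmas 2 and 4 it is likely that all $|\tilde e_a|$, and the averaged fourth powers of all smoothed vectors and all $N_a^l,\hat N_a^l$, are at most $C$. By (4) and Markov's inequality, $\|W_0^l\|_{op}\le1/\gamma$ is likely.

In the *third step of the proof* we treat the linear operations. The errors of $z_a^1$, $f_a$ and $e_a$ are at most $C\tau/\gamma+o(1)$, directly from the definitions. For $l\ge2$ and $a=(t,i)$, (1) gives $U_t^l=U_0^l+D$ with
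$$D=-\frac\gamma{\sqrt r}\sum_{b<a}e_b\,\delta_b^l\,(h_b^{l-1})^T.$$
The vectors $h_b^{l-1}$ have entries $\pm1$, so $D$ has at most $2^{|\mathcal A|}$ different columns. Also $\|D\|_F\le C\sqrt r$. The entries of $\delta_b^l$ are bounded by $Cr^{1/4}+\tau\sqrt r$, so for large $r$ those of $D$ are bounded by $\tau$. By Lemma 1 and Markov's inequality it is likely that
$$\Big\|W_t^l-W_0^l+\frac\gamma r\sum_{b<a}e_b\,\delta_b^l\,(h_b^{l-1})^T\Big\|_{op}\le C\tau^{1/8}/\gamma.$$
Comparing with the definition of the smoothed network, we obtain the required bound for $z_a^l$ and for $g_a^{l-1}$.

In the *fourth step of the proof* we treat the discontinuous operations. Suppose that $\|z_a^l-\tilde z_a^l\|\le\tau$. The fraction of coordinates in which these vectors differ by more than $\tau^{2/3}$ is at most $\tau^{2/3}$.

Next, apply Lemma 2 to a smooth cutoff function, and use (9) together with $\mathbf P\{V>\gamma^{-1/2}\}\le Ce^{-c/\gamma}\le\sigma^2$. It is then likely that at most a fraction $C\tau^{2/3}$ of the coordinates of $\tilde z_a^l$ lie within distance $2\tau^{2/3}$ of $J$.

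In all other coordinates $h_a^l=\tilde h_a^l$ and $|\psi(z_a^l)-\tilde\psi(\tilde z_a^l)|\le C\tau^{2/3}$. Hence $\|h_a^l-\tilde h_a^l\|\le C\tau^{1/3}$. The Cauchy–Schwarz inequality and the bound on the fourth powers of $\tilde g_a^l$ give $\|\delta_a^l-\tilde\delta_a^l\|\le C\tau^{1/6}$.

It remains to treat $g_a^L=\operatorname{sgn}(u_t)$. The vector $u_t$ differs from the argument of $\tilde s$ in $\tilde g_a^L$ by at most $C\tau$. The variable assigned to this argument is $\omega-\gamma\sum_{b<a}\eta_bH_b^L$. By (9), outside an event of probability $C\sigma^2$ it equals $\omega$ plus one of at most $2^{|\mathcal A|}$ constants. So for $s\ge\sigma^2$ it lies in $[-s,s]$ with probability at most $Cs$. The argument used for $h_a^l$ now gives $\|g_a^L-\tilde g_a^L\|\le C\tau^{1/3}$. This completes the induction. $\Box$

### 4.3 Proofs of Theorems 2 and 3

Theorem 3 follows from Lemma 8, Lemma 7 and Theorem 1.

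For Theorem 2, assume first that a) holds. By Lemma 6 the matrix $M=(\Theta(\bar x_i\cdot\bar x_j)/n)_{i,j}$ is positive definite, and its trace is $\Theta(1)$. By (3), the vector of residuals of $f_T^\infty$ is $-(I-\lambda M)^Ty$, where $T$ is an exponent. Theorem 1 now gives the stated bound on $F_T$. Rescaling preserves positive definiteness, so b) holds. Clearly b) implies c).

Assume c). For $L=1$ and the surrogate $\alpha\psi(\cdot/w)$, the kernel is
$$\alpha\sqrt{2/\pi}\;\rho\;\Gamma\Big(\frac{1-\rho^2}{w^2}\Big)+\frac2\pi\arcsin\rho .$$
If it had a negative Taylor coefficient, Lemma 7 and Theorem 1 would give data on which $F_T>1/2$ for wide networks, for every $\lambda$ and $T$. So all its coefficients are nonnegative. Letting $\alpha\to\infty$, we get $(-1)^k\Gamma^{(k)}(w^{-2})\ge0$ for all $k$ and $w$.

Thus $\Gamma$ is bounded and completely monotone. By Bernstein's theorem, $\Gamma(v)=\int e^{-vs^2/2}\,\nu(ds)$ for a finite measure $\nu\ge0$. The bounded even functions $\psi$ and $\int\cos(s\,\cdot)\,\nu(ds)$ therefore have the same mean under every centered normal distribution. By uniqueness of the Laplace transform they agree almost everywhere. By admissibility they agree everywhere, which is a). $\Box$

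### 4.4 Proof of Theorem 4

In the *first step of the proof* we replace the network by the kernel iteration. Apply Theorem 1 with $T=t_n$, $\beta=n$ and $\epsilon=1/n$. Choose $\gamma_n$ and $r_n$ such that the supremum there is at most $1/n$ for all $r\ge r_n$. Since $\mathbf P\{\max_i|Y_i|>n\}\le\mathbf EY^2/n$, we get
$$\mathbf E\int|m_n-T_{\log n}f_{t_n}^\infty|^2\,d\mathbf P_X\le\frac1{n^2}+\frac{4(\log n)^2(1+\mathbf EY^2)}n\to0.$$
Moreover $|T_{\log n}f_{t_n}^\infty-m|\le|f_{t_n}^\infty-m|+|T_{\log n}m-m|$, and the last term tends to zero in $L_2(\mathbf P_X)$. It remains to show that $f_{t_n}^\infty$ is consistent. We use the usual argument for early stopping (cf. Yao, Rosasco and Caponnetto (2007)).

In the *second step of the proof* we consider the population iteration. Put $k_x=\Theta(\bar x\cdot\bar{(\cdot)})$, $g_0=0$ and
$$g_{t+1}=g_t-\lambda\,\mathbf E\{(g_t(X)-Y)\,k_X\}.$$
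Let $S$ be the integral operator of the kernel on $L_2(\mathbf P_X)$. Then $g_t-m=-(I-\lambda S)^tm$ and $0\le\lambda S\le I$. By Lemma 6, $S$ is injective. The spectral theorem gives $g_t\to m$ in $L_2(\mathbf P_X)$. Also $\int|g_t-m|^2d\mathbf P_X\le\int m^2d\mathbf P_X$, so $\mathbf E|g_t(X)-Y|^2\le\mathbf EY^2$.

In the *third step of the proof* we compare the two iterations in the reproducing kernel Hilbert space $\mathcal H$. The operator $S_ng=\frac1n\sum_ig(X_i)k_{X_i}$ satisfies $0\le\lambda S_n\le I$ on $\mathcal H$, and
$$f_{t+1}^\infty-g_{t+1}=(I-\lambda S_n)(f_t^\infty-g_t)-\lambda D_t.$$
Here $D_t$ is the average of the i.i.d. elements $(g_t(X_i)-Y_i)k_{X_i}$ minus its mean. Thus $\mathbf E\|D_t\|_{\mathcal H}^2\le\Theta(1)\mathbf EY^2/n$. Since $\sup_x|g(x)|^2\le\Theta(1)\|g\|_{\mathcal H}^2$ and $\lambda\Theta(1)\le1$, we conclude
$$\mathbf E\sup_x|f_{t_n}^\infty(x)-g_{t_n}(x)|^2\le\frac{t_n^2\,\mathbf EY^2}n\to0.$$
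Together with the first two steps this proves the theorem. $\Box$
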